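# Polynomially many inverted quantum many-body scars in an area-law spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inverted quantum many-body scars are volume-law eigenstates embedded in a spectrum of area-law states. In the known models the area-law background is inferred from small-system numerics, and the exceptional states are tied to an exponentially large subspace. We prove that inverted scars can be polynomial in number, like conventional scars. We construct a chain of $L$ spins with bounded three-site interactions and independent random couplings, whose spectrum is almost surely nondegenerate. It has $O(L^3)$ volume-law eigenstates, which do not depend on the disorder and form exactly equidistant towers. *Every* other eigenstate, in the full tensor-product Hilbert space, obeys an area law with a single constant, at every nonzero disorder strength. We compute the entropy density of the scars and show that they give perfect revivals. We also show that a background of locally dressed product states would force exponentially many exceptional states.

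## I. Introduction

A generic isolated many-body system thermalizes, and its highly excited eigenstates carry volume-law entanglement [1]. Many-body localization (MBL) replaces these by area-law states throughout the spectrum [2]. Quantum many-body scars (QMBS) are a much weaker exception [3]. Typically a polynomial number of weakly entangled eigenstates, arranged in equidistant towers, sit inside a thermal spectrum.

The inverse situation, with a few highly entangled states in an area-law background, was first sought in nonlocal models [4]. Srivatsa *et al.* [5] then embedded a volume-law rainbow scar [6] in a local chain with mirror-correlated disorder. Chen and Zhu [7] found multiple inverted QMBS, in approximately equidistant energy windows, in an XX chain with random three-site projectors. Iversen, Bardarson and Nielsen [8] obtained an exactly equidistant volume-law tower in two dimensions. More recently, Tu, Li and Das Sarma [9] identified inverted scars in an asymptotically solvable hierarchical chain, where even the extended states have half-chain entropy at most $O(\ln L)$.

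Two gaps remain. First, the area-law background in Refs. [5,7,8] rests on finite-size numerics and perturbation theory. Second, the exceptional states are rare only in the sense of having vanishing relative weight. Their number grows exponentially in Ref. [5]. They derive from the exponentially large null space of the disorder in Ref. [7], and from a subspace of dimension $2^{N/2}$ for $N$ spins in Ref. [8]. One might therefore suspect that a volume-law eigenstate of a local Hamiltonian always has exponentially many entangled companions.

Here we close both gaps with an exactly solvable model. As in Refs. [7,10], we use a spectrum-generating term and a disordered term that annihilates the scars. The kinetic term is a Feynman–Kitaev clock [11] with a sweeping head [12]. Such clocks have been used to produce highly entangled ground states [13] and provably volume-law eigenstates [14]. Our task is to keep the entanglement out of all but a few eigenstates. We achieve it by tilting a product basis so that one vector changes completely and all others change by an exponentially small amount.

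## II. Framework and main result

We consider an open chain of $L\ge3$ sites with fixed local dimension $d$ and Hamiltonian
$$H=H_{\rm prop}+H_{\rm SG}+H_{\rm A}.\tag{1}$$
Each part is a sum of uniformly bounded terms on at most three adjacent sites. The first two parts have strengths $J$ and $\omega$ and are translation invariant away from the ends. The third is diagonal, with independent couplings uniform in $[-\Delta,\Delta]$. We write $S_\ell$ for the entanglement entropy of sites $1,\dots,\ell$.

**Theorem.** *Let $0<4J<\omega$ and $\Delta>0$. For the model defined below there are absolute constants $C,\chi$ and an integer $T=\Theta(L^2)$ such that, almost surely:*

*(i) The spectrum of $H$ is nondegenerate.*

*(ii) There are $(L+1)T$ disorder-independent eigenstates $|m,\nu\rangle$, with $0\le m\le L$ and $1\le\nu\le T$, which satisfy*
$$E_{m,\nu}=\omega m+2J\cos\frac{\pi\nu}{T+1},\qquad S_\ell\ge 2\ln2\;\frac{\ell(L-\ell)}{L}-C.\tag{2}$$

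*(iii) Every other eigenstate has $S_\ell\le C$ for all $\ell$. It lies within norm distance $\delta=3\cdot2^{-L/2}$ of a matrix product state of bond dimension $\chi$.*

Part (i) makes the other two statements independent of any choice of eigenbasis. By subadditivity, (iii) bounds the entropy of an arbitrary region by $C$ times its number of boundary bonds.

### A. Two unitaries

Each site holds three data qubits $a_j,b_j,c_j$. A movable head holds two further qubits $r,f$. Let $x$ label the computational basis states of these $3L+2$ qubits, with $x=0$ the all-zero state. Define
$$|\Omega\rangle=|0\rangle_r|1\rangle_f\bigotimes_{j=1}^L|\Phi\rangle_{a_jb_j}|+\rangle_{c_j},\qquad \Pi=\prod_{j=1}^L|+\rangle\langle+|_{c_j},$$
where $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$. Let $\Lambda$ be the cyclic shift $r\to b_1\to\dots\to b_L\to r$. We use the unitaries
$$\begin{aligned}G&=1-|0\rangle\langle0|-|\Omega\rangle\langle\Omega|+|\Omega\rangle\langle0|-|0\rangle\langle\Omega|,\\ R&=1-\Pi+\Pi\left(|1\rangle\langle1|_f\,\Lambda+|0\rangle\langle0|_f\,\Lambda^{-1}\right).\end{aligned}\tag{3}$$

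For $x\neq0$ we have $\|G|x\rangle-|x\rangle\|=\sqrt2\,|\langle\Omega|x\rangle|\le\sqrt2\,2^{-L}$. For all $x$ and $k$ we have $\|R^k|x\rangle-|x\rangle\|\le2\|\Pi|x\rangle\|=2\cdot2^{-L/2}$. Hence, for every $k$,
$$R^kG|0\rangle=\Lambda^k|\Omega\rangle,\qquad \big\|R^kG|x\rangle-|x\rangle\big\|\le\delta\quad(x\ne0).\tag{4}$$
One basis state becomes $L$ Bell pairs stretched by $k$ sites, while all others barely move.

Both unitaries can be generated locally. A *sweep* applies one fixed *site gate* to $(r,f,a_j,b_j,c_j)$ for every $j$, in increasing or decreasing order, and then one fixed *final gate* to $(r,f)$.

**Lemma 1.** *$G$ and $R$ are products of $p$ and $q$ sweeps, respectively, where $p$, $q$ and all gates are independent of $L$.*

The proof is in Appendix A. By inserting idle sweeps we take $p$ and $q$ even, with directions alternating and the first sweep moving right.

### B. The Hamiltonian

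Besides its data qubits, each site has a counter qubit $n_j$, a tower qubit $s_j$ and a control symbol. The symbol is $\triangleright$, $\triangleleft$, or a head in one of the following *modes*. Every head carries its own qubits $r,f$.

- Mode $0$ moves left and has trivial gates.
- Modes $1,\dots,p$ are the sweeps of $G$.
- Modes $p+1,\dots,p+q$ are the sweeps of $R$.
- Each mode $\mu=0,\dots,p+q$ has a partner $\mu^*$, which moves in the opposite direction and has trivial gates.

Mode $0$ and the starred modes are called *reading* modes. A *configuration* is a list of all control symbols and all values $n_j,s_j$. No constraint is imposed on the Hilbert space.

A bond $(j,j+1)$ is a *hard wall* if $n$ or $s$ reads $01$ across it. Any other bond is a *soft wall* if its left symbol is not $\triangleright$ and its right symbol is not $\triangleleft$. The chain ends do not count as walls.

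Walls divide the chain into *segments*. Within a segment, $n$ and $s$ have the form $1\cdots10\cdots0$. The symbols read $\triangleright\cdots\triangleright\triangleleft\cdots\triangleleft$, with at most one head inserted at the interface. Any of these blocks may be empty.

The allowed forward *steps* are as follows.

1. A head whose next site lies in its own segment applies its site gate and hops there, leaving behind an arrow that points to it.
2. An unstarred head facing a chain end applies its site gate and final gate, and passes from mode $\mu$ to $\mu+1$. There are two exceptions. The passage $p\to p+1$ requires $n_1=0$. Mode $p+q$ passes to $p+1$, and does so only if the step leaves $n_1=1$.
3. A head in mode $\mu^*$ facing a wall passes to mode $\mu$.
4. A symbol $\triangleleft$ becomes $\triangleright$ if two conditions hold. On its left there is a $\triangleright$, a hard wall or a chain end. On its right there is a $\triangleleft$, a hard wall or a chain end.

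Mode $p+q$ also counts. Its step from site $j$ flips $n_j$ whenever $n_{j-1}=1$, $n_{j+1}=0$ and site $j$ touches no wall. Here $n_0=1$ and $n_{L+1}=0$.

Let $F_j$ be the operator that performs the step of the symbol at site $j$, and that vanishes when no step is allowed. It acts on sites $j-1,j,j+1$.

To define the disorder, let the *view* at $j$ be the basis state of these three sites, with any neighbor outside the segment of $j$ replaced by the type of boundary (hard, soft or end). Let $\mathcal V$ contain two kinds of views:

- those showing a reading head, except the *blank* ones, in which the head is in mode $0$ and all qubits other than the $s$ qubits are $0$;
- those showing a headless interface, that is, $\triangleright\triangleleft$, or $\triangleright$ followed by a boundary, or $\triangleleft$ preceded by a boundary.

With $P_{j,v}$ the projector onto view $v$ at site $j$, the three parts of Eq. (1) are
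$$H_{\rm prop}=J\sum_j\big(F_j+F_j^\dagger\big),\quad H_{\rm SG}=\omega\sum_js_j,\quad H_{\rm A}=\sum_j\sum_{v\in\mathcal V}\varepsilon_{j,v}P_{j,v}.\tag{5}$$
The $\varepsilon_{j,v}$ are independent and uniform in $[-\Delta,\Delta]$.

### C. Reduction to tridiagonal matrices

**Lemma 2.** *The steps conserve the positions and types of all walls, and act independently in different segments. They arrange the configurations of a segment into disjoint paths. A path with a head starts with a starred sweep, or in mode $0$ at site $L$. It has at most $p+1$ sweeps, apart from $L+1$ long paths. These have no walls, have $s=1^m0^{L-m}$, and have length*
$$T=(p+1)L+qL(L+1).\tag{6}$$
*A long path runs through modes $0,\dots,p$ and then through rounds $k=0,\dots,L$ of modes $p+1,\dots,p+q$. Round $k$ starts with $n=1^k0^{L-k}$.*

*Proof.* The $s_j$ never change. A counter flip has neighbors $1$ and $0$, so it neither creates nor removes a pattern $01$. Hard walls are therefore conserved.

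In a hop, the left site of the pair alternates between a head and $\triangleright$, and the right site between a head and $\triangleleft$. This changes no soft wall. Step 4 changes none either, and it applies only in headless segments. Each step depends on other segments only through the wall types.

Every configuration of a segment has at most one successor and one predecessor. The only case to check is mode $p+1$ at site $1$. It comes from mode $p$ if $n_1=0$ and from mode $p+q$ if $n_1=1$. Moreover, every unstarred head has a predecessor, except mode $0$ at site $L$.

In a headless segment the interface moves monotonically to the right. In a segment bordered by a wall, an unstarred head cannot turn at that wall. Its path therefore has at most three sweeps, and $3\le p+1$.

It remains to treat the chain without walls. A starred head makes a single sweep. A path starting in mode $0$ stops after mode $p$ unless $n=0^L$. A leftward counting sweep maps $1^k0^{L-k}$ to $1^{k+1}0^{L-k-1}$ for $k<L$. For $k=L$ it erases the ones successively, and its last step is forbidden. Each counter update permutes the $L+1$ counter strings, so these $L+1$ rounds exhaust the configurations of modes $p+1,\dots,p+q$. ∎

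Take a path $\gamma_1,\gamma_2,\dots$ and a basis state $x$ of the data and head qubits of its segment. Let $U_t$ be the product of the gates in the first $t-1$ steps. We call the span of the orthonormal vectors
$$|t\rangle=|\gamma_t\rangle\otimes U_t|x\rangle\tag{7}$$
a *thread*.

The term $H_{\rm A}$ acts only on headless configurations and in reading modes, where $U_t=1$. Thus $H_{\rm prop}+H_{\rm A}$ preserves each thread. On it the eigenvalue equation is
$$J\phi(t-1)+V_t\,\phi(t)+J\phi(t+1)=\lambda\,\phi(t),\tag{8}$$
with $V_t=0$ in the nonreading modes.

The full Hilbert space is an orthogonal sum of tensor products of threads, and $H_{\rm SG}$ is constant on each summand. Products of solutions of Eq. (8) therefore form a complete eigenbasis. We prove (ii) and (iii) for this basis and for every disorder realization.

## III. Area-law background

Fix the cut between sites $\ell$ and $\ell+1$. In this section "rank" means Schmidt rank across this cut, and "bounded" means bounded by an absolute constant. Only the segment containing the cut contributes.

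A superposition of strings with a single domain wall has rank at most $2$. Indeed, either the domain wall lies on the left and the right part is fixed, or the reverse holds. This settles the headless threads.

**Lemma 3.** *Let $\xi$ have rank $\kappa$, with the head at the start of a sweep. Any linear combination of the vectors reached from $\xi$ during that sweep has rank at most $3d^4\kappa$. The vector that starts the next sweep has rank at most $d^4\kappa$.*

*Proof.* Only $F_\ell$ and $F_{\ell+1}$ straddle the cut. Each has operator Schmidt rank at most $d^2$ and is applied at most once. These two steps split the sweep into at most three stretches. Within a stretch, all vectors are obtained from the first one by operators on the same side of the cut. Any linear combination of them therefore has at most the rank of that first vector. ∎

By Lemmas 2 and 3, every vector in a thread that is not long has bounded rank.

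Now consider an eigenvector $\psi=\sum_t\phi(t)|t\rangle$ in a long thread with $x\ne0$. Its part with $t\le t_0=(p+1)L$ has bounded rank by Lemma 3. For the rest, write $t=t_0+kqL+\sigma$ with $1\le\sigma\le qL$. Then
$$|t\rangle=W_\sigma\big(|k\rangle\otimes R^kG|x\rangle\big).$$
Here $|k\rangle$ is the configuration that starts round $k$. The operator $W_\sigma$ is the product of the first $\sigma-1$ step operators of a round, and it does not depend on $k$.

Define $\psi'$ by replacing $R^kG|x\rangle$ with $|x\rangle$ in all these terms. Different $t$ have orthogonal configurations, so Eq. (4) gives
$$\|\psi-\psi'\|\le\delta.\tag{9}$$

The sum over rounds could still produce a rank of order $L$. It does not, because $V_t=0$ in every round. Let $\beta_1,\beta_2$ be a basis of solutions of the recursion (8) with $V=0$ and the given $\lambda$. Then
$$\phi(t_0+kqL+\sigma)=\alpha_1(k)\beta_1(\sigma)+\alpha_2(k)\beta_2(\sigma)$$
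for some coefficients $\alpha_i(k)$. The part of $\psi'$ with $t>t_0$ is consequently
$$\sum_{i=1}^2\sum_{\sigma=1}^{qL}\beta_i(\sigma)\,W_\sigma\Big[\sum_{k=0}^L\alpha_i(k)\,|k\rangle\otimes|x\rangle\Big].\tag{10}$$
The bracket is a superposition of counter strings with a single domain wall, so its rank is at most $2$. Applying Lemma 3 to the $q$ sweeps of one round shows that Eq. (10) has bounded rank.

Thus $\psi'$, which does not depend on the cut, has rank at most a constant $\chi$ across every cut. By Eq. (9), the Schmidt weights of $\psi$ beyond the largest $\chi$ sum to at most $\delta^2$. Hence
$$S_\ell(\psi)\le\ln\chi+\ln2+9L\,2^{-L}\ln d\le C.\tag{11}$$
This proves (iii) for all eigenstates outside the long threads with $x=0$.

## IV. Multiple inverted QMBS

### A. Equidistant towers

In a long thread with $x=0$, every view of the reading head is blank. Hence $H_{\rm A}$ annihilates the whole thread, and Eq. (8) gives
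$$|m,\nu\rangle=\sqrt{\frac2{T+1}}\sum_{t=1}^T\sin\frac{\pi\nu t}{T+1}\,|t\rangle\tag{12}$$
with the energies in Eq. (2). The operator
$$Q^+=\sum_js_{j-1}\,|1\rangle\langle0|_{s_j}\,(1-s_{j+1}),\qquad s_0=1,\quad s_{L+1}=0,$$
obeys $[H_{\rm SG},Q^+]=\omega Q^+$ and maps $|m,\nu\rangle$ to $|m+1,\nu\rangle$ for $m<L$. The scars therefore occupy $L+1$ windows of width at most $4J$, spaced by exactly $\omega$.

Each window lies inside the area-law sea. For each $m$ there are $4\cdot8^L-1$ other long threads with the same configurations. Their matrices differ from the clean one by a perturbation of rank at most $L$, so each has at least $T-L$ levels in $[\omega m-2J,\omega m+2J]$. The scars make up a fraction $O(8^{-L})$ even of their own window.

### B. Volume law

Let $S(t)$ be the entropy of $|t\rangle$ across the cut. Every unit vector in the thread satisfies
$$0\le S_\ell-\sum_t|\phi(t)|^2S(t)\le\ln T.\tag{13}$$
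To see this, measure the configuration on the left of the cut and then on the right. The two outcomes determine $t$. At each stage, apply $0\le S(\sum_iw_i\rho_i)-\sum_iw_iS(\rho_i)\le-\sum_iw_i\ln w_i$ to the reduced state of the side that is not being measured.

At the start of round $k$ the data and head qubits are in the state $\Lambda^k|\Omega\rangle$. Number the ring $(r,b_1,\dots,b_L)$ by $0,\dots,L$. Then $a_j$ forms a Bell pair with ring position $j+k$ modulo $L+1$. The cut is crossed by $2\min(k,L-k,\ell,L-\ell)+O(1)$ of these pairs.

One sweep changes $S(t)$ by at most $\ln4$, since the gates are on-site and the head carries two qubits across the cut. In particular $S(t)=O(1)$ for $t\le t_0$. In round $k$ we have $t/(T+1)=k/L+O(1/L)$. With $y=\ell/L$ it follows that, uniformly in $t$,
$$S(t)=2L\ln2\;\eta\Big(\frac t{T+1}\Big)+O(1),\qquad\eta(u)=\min(u,1-u,y,1-y).\tag{14}$$

The Fourier coefficients of $\eta$ on $[0,1]$ are $\hat\eta(0)=y(1-y)$ and $\hat\eta(z)=-\sin^2(\pi zy)/(\pi z)^2$ for $z\ne0$. With $N=T+1$, the weights in Eq. (12) are $|\phi(t)|^2=[1-\cos(2\pi\nu t/N)]/N$. Therefore
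$$\sum_t|\phi(t)|^2\eta(t/N)=\sum_{z\in\mathbb Z}\big[\hat\eta(zN)-\hat\eta(\nu+zN)\big]=\hat\eta(0)-\hat\eta(\bar\nu)+O(N^{-2}),$$
where $\bar\nu=\min(\nu,N-\nu)$. Combining this with Eqs. (13) and (14) gives
$$S_\ell=2L\ln2\left[y(1-y)+\frac{\sin^2(\pi\bar\nu y)}{(\pi\bar\nu)^2}\right]+\epsilon,\qquad -C\le\epsilon\le2\ln L+C.\tag{15}$$
This proves (ii). In particular, every scar has half-chain entropy at least $(L/2)\ln2-O(1)$. No eigenstate has half-chain entropy intermediate between the area law and the volume law.

### C. Dynamics

Any superposition $\sum_mA_m|m,\nu\rangle$ within one tower revives perfectly with period $2\pi/\omega$, at every disorder strength. If $8J\le\omega$, an arbitrary state of the scar subspace has fidelity at least $\cos^2(4\pi J/\omega)$ after one period, because all its phases then lie within $\pm4\pi J/\omega$.

The scars can also be detected from product states. Start from the first vector of a long thread, which is a computational basis state.

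For $x\ne0$, Eq. (9) holds at all times, and each of the $L+1$ rounds contributes a bounded rank. Hence $S_\ell\le\ln L+C$ at all times.

For $x=0$, the time-averaged occupation of $|t\rangle$ is
$$\sum_\nu\frac4{N^2}\sin^2\frac{\pi\nu}N\,\sin^2\frac{\pi\nu t}N=\frac{1+\frac12(\delta_{t,1}+\delta_{t,T})}{N}\ge\frac1N.$$
By Eqs. (13) and (14), the time-averaged entropy then obeys the volume-law bound in Eq. (2). This reverses the familiar signature of QMBS: within this family of initial states, only the special ones become extensively entangled.

## V. Role of the disorder and of the background

The disorder is what makes the scars unavoidable. At $\Delta=0$ the long threads may be started from any orthonormal basis. If we choose $G^{-1}|x\rangle$, round $k$ starts from $R^k|x\rangle$, which is within $\delta$ of $|x\rangle$ for every $x$, including $x=0$. The vectors $G^{-1}|x\rangle$ have bounded rank, so Sec. III then yields a complete area-law eigenbasis. In the clean chain the scars are thus superpositions of degenerate area-law states. Any $\Delta>0$ almost surely removes all degeneracies. This is part (i), proved in Appendix B.

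The small correction allowed in (iii) also matters. A simpler background would force exponentially many exceptions.

**Proposition.** *Let $W$ be a unitary that raises the entropy of any state across a given cut by at most $C_W$. Suppose that all but $K\ge1$ vectors of an orthonormal basis have the form $W(|\alpha_i\rangle\otimes|\beta_i\rangle)$. Then every vector of the basis has entropy at most $\ln K+C_W$.*

*Proof.* The projector $P=1-\sum_i|\alpha_i\beta_i\rangle\langle\alpha_i\beta_i|$ has rank $K$. As observed in Ref. [15], its partial transpose is again a projector, because the vectors $|\alpha_i\rangle\otimes|\beta_i^*\rangle$ are orthonormal. A state with positive partial transpose has rank at least that of each of its marginals [16]. Every vector in the range of $P$ therefore has Schmidt rank at most $K$. Applying $W$ gives the claim. ∎

Suppose, as in the idealized l-bit picture of MBL, that the background consists of product states dressed by one finite-depth circuit or one finite-time local evolution. Then a single volume-law eigenstate requires $K\ge e^{cL}$ for some $c>0$. This is consistent with the exponentially large exceptional subspaces of Refs. [5,7,8]. A model with polynomially many exceptions must have a background outside this class.

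## VI. Summary and outlook

We have constructed a local disordered chain with $O(L^3)$ volume-law eigenstates in exactly equidistant towers, and proved a uniform area law for every remaining eigenstate. To our knowledge, this is the first proof that extensively entangled scars can coexist with an area-law background in a nondegenerate local chain, and the first model in which the exceptions are polynomial in number.

The result also holds for spin-1/2 chains with finite-range interactions. One pads $d$ to a power of two with extra reading heads that carry no qubits and never turn, and the proofs are unchanged.

The model is engineered, and its constants $d$ and $C$ are large. Its area law comes from conserved walls and from Eq. (4), rather than from conventional MBL. We have not derived a thermal regime at weak disorder or stability under generic perturbations, and we make no claim about the XX chain of Ref. [7]. It remains open whether a simple spin model shows the same behavior, and whether the number of inverted scars can be reduced to a single tower or a single state.

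## Appendix A: Proof of Lemma 1

We use the commutator technique for controlled gates with uninitialized work qubits [17]. Call a unitary *available* if it is a product of a fixed number of sweeps whose gates do not depend on $L$. Products and inverses of available unitaries are available, as are gates on the head alone. For a gate $g$ on $f$ and a projector $P$ on the other qubits, write $g^P=Pg+1-P$.

*Control by one track.* Let $P=\prod_jP_j$, where $P_j$ is a fixed rank-one projector on one of the tracks $a,b,c$. Let $w$ be another of these tracks. Let $K$ be the rightward sweep with site gate
$$P_j+(1-P_j)\,\mathrm{SWAP}_{r,w_j},$$
and put $B=K^{-1}Z_rK$. These operators commute with every $P_j$.

If all $P_j=1$, then $B=Z_r$. Otherwise let $j$ be the last site with $P_j=0$. The sweep moves the initial content of $w_j$ into $r$, so $B=Z_{w_j}$. Thus $B$ anticommutes with $X_r$ when $P=1$ and commutes with it when $P=0$.

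For a rank-one projector $e$ on $f$, set $X'=eX_r+1-e$. Then
$$(X'B)^2=1-2eP.$$
So $g^P$ is available for every reflection $g=1-2e$, and hence for every real rotation $\rho(\theta)$ of $f$. The same holds trivially for $P=|0\rangle\langle0|_r$.

*Conjunctions.* For commuting projectors $P$ and $P'$,
$$\rho(\theta/2)^P\,Z_f^{P'}\,\rho(-\theta/2)^P\,Z_f^{P'}=\rho(\theta)^{PP'}.$$
Three applications give an available unitary $M$ that maps $|0\rangle_f\to|1\rangle_f$ and $|1\rangle_f\to-|0\rangle_f$ when $r$ and all data qubits are $0$, and is the identity otherwise.

*Assembly.* Choose a three-qubit gate that maps $|000\rangle$ to $|\Phi\rangle|+\rangle$. Let $A$ be the sweep that applies it to each site when $f=1$. Then $A|0\rangle=|0\rangle$ and $AX_f|0\rangle=|\Omega\rangle$, so $G=AMA^{-1}$.

Let $D$ be the rightward sweep that swaps $r$ with $b_j$ when $f=1$. It equals $\Lambda$ for $f=1$ and the identity for $f=0$. Checking the cases $\Pi=0,1$ and $f=0,1$ gives $R=D\,X_f^{\Pi}\,D^{-1}X_f^{\Pi}$. ∎

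## Appendix B: Nondegeneracy of the spectrum

Label each eigenstate of Sec. II C by its threads and by a level index in each thread. Its energy is
$$E(\varepsilon)=\omega\sum_js_j+\sum_{\rm threads}\lambda(\varepsilon).$$
An eigenvector of Eq. (8) cannot vanish at an end of the path, or at two consecutive positions. Its eigenvalue is therefore simple, and is real analytic in all real $\varepsilon$. A nonzero real analytic function vanishes only on a null set. Since there are finitely many labels, it suffices to show that different labels give different functions $E$.

A view in $\mathcal V$ fixes the mode and position of the head, or the position of the headless interface. Each variable $\varepsilon_{j,v}$ thus occurs in at most one entry $V_t$ of a thread. Different segments use different variables. Call $t$ *free* if $V_t$ contains a variable.

If a thread has a free position, then either $t=1$ is free or two consecutive positions are free. For headless threads and threads with a starred sweep, $t=1$ is free. For a thread starting in mode $0$, a nonzero head qubit makes $t=1$ free. A nonzero data or counter qubit at site $j$ is seen with the head at $j$ and with the head at a neighboring site of the segment. If there is no such neighbor, it is seen at $t=1$.

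*Step 1: each level depends on every variable of its thread.* By the preceding remark, there is a free position $u$ with $\phi(u)\not\equiv0$. Suppose that $\phi(t)\equiv0$ for some $t$. Then $t$ is not an end of the path, and $\lambda$ is an eigenvalue of both blocks obtained by deleting position $t$.

One of these blocks does not contain $u$. By continuity, $\lambda$ is then independent of $V_u$. This contradicts $\partial\lambda/\partial V_u=|\phi(u)|^2$. Hence $\partial\lambda/\partial V_t=|\phi(t)|^2\not\equiv0$ for every free $t$.

*Step 2: two distinct levels of a thread with a free position do not differ by a constant.* Suppose that $\lambda'\equiv\lambda+c$, where necessarily $c\ne0$. Choose couplings at which $\phi(u)\ne0$, with $u$ free. Let $h$ be the matrix of Eq. (8) at these couplings, and let $g(z)=\langle u|(h-z)^{-1}|u\rangle$.

Shift $V_u$ by a small $\zeta\neq0$. Both levels leave the spectrum of $h$, so $g(\lambda)=g(\lambda+c)=-1/\zeta$. Varying $\zeta$ shows that the rational function $g$ has period $c$ and is therefore constant. This is impossible, because $g$ has a pole.

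*Step 3: the energy function determines the label.* Suppose that two labels give the same $E$. By Step 1 they involve the same set of variables.

In a headless thread, or a thread with a starred sweep, every site is at some point the center of a headless or starred view in $\mathcal V$. These views display the boundaries of the segment, the mode, and the initial values of all qubits. The two labels therefore agree on all such threads.

By Lemma 2, any remaining sites form one segment, whose thread starts in mode $0$ at site $L$. Consider its view with the head at the center, on site $j$. Either the corresponding variable occurs and displays the qubits, or the view is blank. So all initial qubits other than $s$ agree in the two labels. The two threads have the same matrix (8), and can differ only in the numbers $m,m'$ of ones in $s$.

Different segments use disjoint variables. Hence in each segment the two chosen levels differ by a constant. By Step 2 they coincide in every thread that has a free position. At most one thread has none, namely the one starting in mode $0$, and its levels then lie in $(-2J,2J)$. What remains of the equality of energies is
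$$\omega(m-m')=\lambda'-\lambda,\qquad|\lambda'-\lambda|<4J<\omega.$$
Thus $m=m'$ and $\lambda=\lambda'$, and the labels are equal. This proves (i) and completes the proof of the Theorem. ∎
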